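\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Yang--Baxter maps of KdV, NLS and DNLS type with noncentral parameters and their complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
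We extend the noncommutative Yang--Baxter maps of KdV, NLS and derivative NLS type of Konstantinou-Rizos and Nikitina to parameters which are not central. On a division ring, we reduce each of the three refactorisation problems to one Sylvester equation. This gives six-dimensional maps which conjugate the parameters and restrict to the known four-dimensional maps when the parameters are central. We prove that they are reversible Yang--Baxter maps over any associative ring. Then we prove that these maps and all their transfer maps are completely integrable in the Liouville sense over every finite-dimensional central simple algebra of characteristic zero, for all semisimple parameters with disjoint spectra. This includes the original maps on quaternions, on matrices and on all finite-dimensional division algebras of characteristic zero.
\end{abstract}

\section{Introduction}
The Korteweg--de Vries (KdV), nonlinear Schr\"odinger (NLS) and derivative NLS (DNLS) equations have Darboux transformations, and two such transformations can be performed in either order. The rule for exchanging them is a Yang--Baxter map, that is, a set-theoretical solution of the Yang--Baxter equation. The KdV lift \cite{KP} and the Adler--Yamilov and DNLS maps \cite{KM} are maps of this kind. Every Yang--Baxter map also generates a hierarchy of transfer maps \cite{Ves}. For commuting variables, the Poisson structures and first integrals of such maps were studied in \cite{KP,KM,KT,KKo}.

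Several Yang--Baxter maps survive when their variables cease to commute, provided that certain quantities are assumed to be central (see, e.g., \cite{Dol,KasK,KKu}). Konstantinou-Rizos and Nikitina \cite{KN} proved this for the three maps above, with variables in a division ring and parameters in its centre. The first problem which they left open is the Liouville integrability of their maps. The second is to construct six-dimensional noncommutative Yang--Baxter maps from the general NLS and DNLS Darboux matrices. The latter amounts to dropping the centrality of the parameters.

The closest later work is by Konstantinou-Rizos and Xenitidis \cite{KX}. They reduced the general NLS refactorisation problem to a quadratic equation and solved it under either of two commutativity assumptions. Related lattice systems of DNLS type are derived in \cite{K26}. Much earlier, Odesskii \cite{Od} used a Sylvester equation to exchange the linear factors of a generic monic polynomial with complex matrix coefficients, and we borrow this device. To our knowledge, both problems of \cite{KN} have remained open.

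Our purpose is to solve the second problem, and to solve the first in the finite-dimensional setting, where Liouville integrability is defined. The new results are these:
\begin{itemize}
\item We solve the three refactorisation problems on a division ring without commutativity assumptions, and find the exact condition on the parameters under which they define maps (Propositions \ref{p-kdv}--\ref{p-dnls} and Remark \ref{r-sharp}).
\item We prove that the resulting maps satisfy the Yang--Baxter equation over any ring, at every point where both sides are defined (Theorem \ref{t-yb}). For central parameters on a division ring this gives Theorems 3.3, 4.4 and 4.6 of \cite{KN}.
\item We prove that the maps and their transfer maps of every period are completely integrable over central simple algebras of characteristic zero, for central and noncentral semisimple parameters (Theorem \ref{t-int}).
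\end{itemize}

Section \ref{s-pre} collects the definitions and the known facts which we use. In Section \ref{s-maps} we construct the maps and prove the Yang--Baxter property. Section \ref{s-int} deals with integrability, and Section \ref{s-con} lists some remaining questions.

\section{Preliminaries}\label{s-pre}
\subsection{Notation}
\begin{itemize}
\item $\R$ is an associative ring with $1$. It is a division ring only where we say so. The spectral parameters $\lambda,\mu$ are central indeterminates. The parameters $a,b\in\R$ need not commute with anything.
\item $E_{ij}$ are the matrix units, $U(x)=\smat1x01$ and $V(x)=\smat10x1$. The strictly lower triangular part of a matrix $A$ over $\R$ is $A_-$.
\end{itemize}

\subsection{Set-theoretical Yang--Baxter equation and transfer maps}
We consider partially defined maps of $\R^3\times\R^3$,
$$
Y\colon\big((x_1,x_2,a),(y_1,y_2,b)\big)\mapsto\big((u_1,u_2,\tilde a),(v_1,v_2,\tilde b)\big),
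$$
in which $\tilde a$ is conjugate to $a$ and $\tilde b$ to $b$. Such a map is a \emph{Yang--Baxter map} if
\begin{equation}\label{YB}
Y^{12}\circ Y^{13}\circ Y^{23}=Y^{23}\circ Y^{13}\circ Y^{12}
\end{equation}
wherever both sides are defined. Here $Y^{ij}$ acts as $Y$ on the factors $i$ and $j$ of $(\R^3)^3$.

A \emph{chain} is a sequence of points $(\xi_i,\eta_i,a_i)\in\R^3$, $i=1,\dots,N$. For $1\le i<N$, let $\sigma_i$ apply $Y$ with $(y_1,y_2,b)$ the point in place $i$ and $(x_1,x_2,a)$ the point in place $i+1$. It writes $(u_1,u_2,\tilde a)$ in place $i$ and $(v_1,v_2,\tilde b)$ in place $i+1$. If the three arguments of \eqref{YB} are listed in reverse order, that equation becomes
\begin{equation}\label{braid}
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 .
\end{equation}
The map $Y$ is \emph{reversible} if $\sigma_i^2$ is the identity.

Let $\pi$ be the cyclic shift of a chain. By a \emph{transfer map} we mean any composition of the $\sigma_i$ and $\pi$ which returns the conjugacy class of each $a_i$ to its place. This includes the transfer maps of \cite{Ves}, which carry one point once round the chain. For $N=2$, the transfer map $\pi\sigma_1$ is $Y$ itself.

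\subsection{Lax representation and the Sylvester equation}
A matrix $L(x_1,x_2,a)$ depending on $\lambda$ is a \emph{Lax matrix} of $Y$ \cite{SV} if
\begin{equation}\label{Lax}
L(u_1,u_2,\tilde a)\,L(v_1,v_2,\tilde b)=L(y_1,y_2,b)\,L(x_1,x_2,a).
\end{equation}
The solution $(u_1,u_2,\tilde a)=(y_1,y_2,b)$, $(v_1,v_2,\tilde b)=(x_1,x_2,a)$ is called trivial. We shall reduce \eqref{Lax} to the Sylvester equation
\begin{equation}\label{Syl}
a\theta-\theta b=p .
\end{equation}
If $\theta$ is invertible and $s=\theta^{-1}$, then \eqref{Syl} is equivalent to
\begin{equation}\label{Ric}
sa-bs=sps,
\end{equation}
and it implies
\begin{equation}\label{conj}
b+sp=\theta^{-1}a\theta,\qquad a-ps=\theta b\theta^{-1}.
\end{equation}

\begin{definition}
Elements $a,b\in\R$ are \emph{separated} if $h\mapsto ah-hb$ and $h\mapsto bh-ha$ are bijections of $\R$.
\end{definition}

This property depends only on the conjugacy classes of $a$ and $b$. The following criterion is classical (cf.\ \cite{Jo}).

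\begin{lemma}\label{l-sep}
Let $\varphi(t)=\sum_k\varphi_kt^k$ have central coefficients, with $\varphi(a)=0$ and $\varphi(b)$ invertible. Then $a$ and $b$ are separated, and the solution of \eqref{Syl} is
$$
\theta=-\sum_k\varphi_k\sum_{i+j=k-1}a^ip\,b^j\,\varphi(b)^{-1}.
$$
\end{lemma}
\begin{proof}
Left multiplication $\ell_a$ and right multiplication $r_b$ commute. Hence $\ell_a-r_b$ divides $\varphi(\ell_a)-\varphi(r_b)=-r_{\varphi(b)}$, which is invertible. This gives the formula. The same argument applies to $\ell_b-r_a$.
\end{proof}

On a division ring, the lemma applies whenever $a$ is algebraic over the centre and $b$ is not conjugate to $a$, since two roots of the same minimal polynomial are conjugate by the Skolem--Noether theorem.

\subsection{Complete integrability}
We use the same notion as \cite{KN}, applied to birational maps.

\begin{definition}\label{d-int}
A birational map of a smooth irreducible variety $\M$ is \emph{completely integrable} if it preserves a Poisson bracket of constant rank $2r$, a set of $\dim\M-2r$ Casimir functions, and $r$ further functions in involution, and all these functions are independent at a generic point.
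\end{definition}

A square matrix $L(\lambda)$ of scalar functions obeys the \emph{Sklyanin bracket} if, for all constant matrices $\alpha,\beta$,
\begin{equation}\label{Skl}
\{\tr\alpha L(\lambda),\tr\beta L(\mu)\}=\frac{\tr\big(L(\mu)\alpha L(\lambda)\beta-L(\lambda)\alpha L(\mu)\beta\big)}{\lambda-\mu}.
\end{equation}
For $L=\lambda E+F$ with $E$ constant, this reads
\begin{equation}\label{Skl1}
\{\tr\alpha F,\tr\beta F\}=\tr F(\alpha E\beta-\beta E\alpha).
\end{equation}
We need two standard facts.
\begin{itemize}
\item[(S)] Constant matrices obey \eqref{Skl}. So does a product of matrices obeying \eqref{Skl}, if entries of different factors Poisson commute. If $L$ obeys \eqref{Skl}, the coefficients of $\det(\mu-L(\lambda))$ are in involution \cite{Skl,FT}.
\item[(MF)] If $\{\tr\alpha J,\tr\beta J\}=\pm\tr J[\alpha,\beta]$ and $a_0$ is a constant matrix, the coefficients of the polynomial $\det(\lambda+J+\mu a_0)$ are in involution \cite{MF}.
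\end{itemize}

\section{Yang--Baxter maps with noncentral parameters}\label{s-maps}
In this section $s$ stands for $\theta^{-1}$ whenever $\theta$ is given, and $m=x_1y_2$. For separated $a,b$, each of the next three propositions defines a map, on the set where the indicated inverses exist.

\subsection{A map of KdV type}
The KdV Lax matrix of \cite{KP,KN}, with the sign of $\lambda$ reversed, is
\begin{equation}\label{L-kdv}
L(x_1,x_2,a)=\mat{x_1}{\lambda+a+x_1x_2}{-1}{-x_2}=U(-x_1)\mat0{\lambda+a}{-1}0U(x_2).
\end{equation}
Equation \eqref{Lax} leaves $u_2$ free, and as in \cite{KN} we choose $u_2=y_2$.

\begin{proposition}\label{p-kdv}
Let $\theta$ be an invertible solution of \eqref{Syl} with $p=x_1-y_2$. Then
\begin{equation}\label{Y-kdv}
(u_1,u_2,\tilde a)=(y_1+s,\;y_2,\;\theta^{-1}a\theta),\qquad
(v_1,v_2,\tilde b)=(x_1,\;x_2+s,\;\theta b\theta^{-1})
\end{equation}
solves \eqref{Lax} for the matrix \eqref{L-kdv}. On a division ring, every nontrivial solution with $u_2=y_2$ comes from exactly one such $\theta$. With $q=y_1-x_2$, the map \eqref{Y-kdv} has the first integrals $p+q$ and $pq+qp$.
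\end{proposition}
\begin{proof}
The right-hand side of \eqref{Lax} equals $-U(-y_1)\big(\lambda+\smat b0pa\big)U(x_2)$, and the left-hand side has the same form. The coefficients of $\lambda$ agree if and only if $u_1-y_1=v_2-x_2$. Call this element $s$. The remaining condition is
\begin{equation}\label{block}
\mat{\tilde a}0{v_1-u_2}{\tilde b}=U(s)\mat b0paU(-s)=\mat{b+sp}{sa-bs-sps}{p}{a-ps}.
\end{equation}
Thus the solutions with $u_2=y_2$ correspond bijectively to the solutions of \eqref{Ric}, the trivial one to $s=0$. For invertible $s$, relations \eqref{conj} give \eqref{Y-kdv}. Finally, $u_1-v_2=q$ and $v_1-u_2=p$, so the map exchanges $p$ and $q$.
\end{proof}

\subsection{A map of NLS type}
The general NLS Darboux matrix \cite{KM,KX} has the upper left entry $\lambda+f$ with $f$ arbitrary. Putting $a=f-x_1x_2$, we write it as
\begin{equation}\label{L-nls}
L(x_1,x_2,a)=\mat{\lambda+a+x_1x_2}{x_1}{x_2}1=U(x_1)\diag(\lambda+a,1)V(x_2).
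\end{equation}

\begin{proposition}\label{p-nls}
Let $\theta$ be an invertible solution of \eqref{Syl} with $p=1+x_1y_2$. Then
\begin{equation}\label{Y-nls}
(u_1,u_2,\tilde a)=(y_1-sx_1,\;y_2,\;\theta^{-1}a\theta),\qquad
(v_1,v_2,\tilde b)=(x_1,\;x_2+y_2s,\;\theta b\theta^{-1})
\end{equation}
solves \eqref{Lax} for the matrix \eqref{L-nls}. On a division ring, every nontrivial solution comes from exactly one such $\theta$. The map \eqref{Y-nls} has the first integrals
$$
J_1=a+b+x_1x_2+y_1y_2,\qquad J_2=x_2x_1+y_2y_1 .
$$
\end{proposition}
\begin{proof}
Multiply \eqref{Lax} by $U(-y_1)$ on the left and by $V(-x_2)$ on the right. This only shifts $u_1$ and $v_2$, so we may solve the equation for $y_1=x_2=0$. With $f_u=\tilde a+u_1u_2$ and $f_v=\tilde b+v_1v_2$, it is then equivalent to $u_2=y_2$, $v_1=x_1$ and
$$
f_u+f_v=a+b,\qquad f_ux_1+u_1=bx_1,\qquad y_2f_v+v_2=y_2a,\qquad f_uf_v+u_1v_2=ba .
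$$
Put $s=f_u-b$. The first three equations give $f_v=a-s$, $u_1=-sx_1$ and $v_2=y_2s$. Hence $\tilde a=b+sp$ and $\tilde b=a-ps$, and the last equation becomes \eqref{Ric}. We conclude as in Proposition \ref{p-kdv}.

For arbitrary $y_1,x_2$, the integral $J_1$ is the coefficient of $\lambda$ in the upper left entry of \eqref{Lax}. The invariance of $J_2$ follows by substituting \eqref{Y-nls}.
\end{proof}

\subsection{A map of DNLS type}
The general DNLS Darboux matrix of \cite{KN}, with both constants equal to $1$, has the form $\smat{\nu^2f+1}{\nu x_1}{\nu x_2}1$, where $\nu$ is the spectral parameter. We conjugate it by $\diag(1,\nu)$, multiply it by $\lambda=\nu^{-2}$ and put $a=f-x_1x_2$. This does not affect \eqref{Lax}, and gives
\begin{equation}\label{L-dnls}
L(x_1,x_2,a)=\mat{\lambda+a+x_1x_2}{\lambda x_1}{x_2}\lambda=U(x_1)\diag(\lambda+a,\lambda)V(\lambda^{-1}x_2).
\end{equation}

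\begin{proposition}\label{p-dnls}
Let $\theta$ be a solution of \eqref{Syl} with $p=a-x_1y_2$ such that $\theta$ and $\theta-1$ are invertible, and put $g=1-s$. Then
\begin{equation}\label{Y-dnls}
\begin{aligned}
(u_1,u_2,\tilde a)&=\big(y_1+sx_1,\;y_2g^{-1},\;\theta^{-1}a\theta\big),\\
(v_1,v_2,\tilde b)&=\big(gx_1,\;x_2+y_2(1-g^{-1}),\;(\theta-1)b(\theta-1)^{-1}\big)
\end{aligned}
\end{equation}
solves \eqref{Lax} for the matrix \eqref{L-dnls}. On a division ring, and for $ab\ne0$, every nontrivial solution comes from exactly one such $\theta$. The map \eqref{Y-dnls} has the first integrals $I_1=x_1+y_1$ and $I_2=x_2+y_2$.
\end{proposition}
\begin{proof}
Again we may take $y_1=x_2=0$. With $f_u,f_v$ as before, \eqref{Lax} is equivalent to
\begin{gather}
u_1+v_1=x_1,\qquad u_2+v_2=y_2,\qquad u_2v_1=y_2x_1,\label{d1}\\
f_uv_1=bx_1,\qquad u_2f_v=y_2a,\qquad f_uf_v=ba,\label{d2}\\
f_u+f_v+u_1v_2=a+b.\label{d3}
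\end{gather}
For any invertible $g=1-s$, equations \eqref{d1} and \eqref{d2} are solved by
$$
f_u=bg^{-1},\quad f_v=ga,\quad u_1=sx_1,\quad u_2=y_2g^{-1},\quad v_1=gx_1,\quad v_2=y_2(1-g^{-1}).
$$
On a division ring with $ab\neq0$, every solution has this form, with $g=f_u^{-1}b$. Equation \eqref{d3}, multiplied by $g$ on the right, becomes $bs-sa(1-s)-sms=0$, which is \eqref{Ric}. Using \eqref{Ric} and $a=p+m$, we find
\begin{equation}\label{ab-dnls}
\tilde a=(b-sm)g^{-1}=b+sp,\qquad \tilde b=ga-gm(1-g^{-1})=g(a-ps)g^{-1}.
\end{equation}
Since $g\theta=\theta-1$, relations \eqref{conj} give \eqref{Y-dnls}. The integrals are read off from \eqref{Y-dnls}.
\end{proof}

\begin{remark}\label{r-sharp}
Separation is the exact condition on the parameters. On a noncommutative division ring $p$ takes every value, and $\theta=0,1$ give $p=0,\,a-b$. So, under the hypotheses of the three propositions, \eqref{Lax} has exactly one nontrivial solution for all data with $p\ne0,\,a-b$ if and only if $h\mapsto ah-hb$ is bijective.
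\end{remark}

\begin{remark}
If $a,b$ are central, then $s=(a-b)p^{-1}$, $\tilde a=a$ and $\tilde b=b$. On these invariant leaves we recover the three noncommutative maps of \cite{KN}. The integrals $pq+qp$ and $J_2$ are the additional ones asked for there.

In the NLS case, equation \eqref{Ric} was obtained in \cite{KX} and solved when $s$ commutes with $a$ or with $b$. In general it commutes with neither. For example, for the quaternions $a=\mathrm i$, $b=2\mathrm j$ and $p=1$, we get $\theta=(\mathrm i+2\mathrm j)/3$, $\tilde a=(-3\mathrm i+4\mathrm j)/5$ and $\tilde b=(8\mathrm i+6\mathrm j)/5$.
\end{remark}

\subsection{The Yang--Baxter property}
We treat the three maps together by attaching a triangular $N\times N$ pencil $\lambda B+A$ to a chain. Let $\xi$ be the column $(\xi_i)$ and $\eta$ the row $(\eta_i)$. Put $S=\sum_{i<N}E_{i+1,i}$ and $p_i=\xi_{i+1}-\eta_i$, with indices modulo $N$. Define
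\begin{equation}\label{AB}
\begin{array}{lll}
\text{KdV:}&A=\diag(a_i)+S\diag(p_i)+S^2,&B=1,\\
\text{NLS:}&A=\diag(a_i)-(\xi\eta)_--S,&B=1,\\
\text{DNLS:}&A=\diag(a_i)-(\xi\eta)_-,&B=1-S.
\end{array}
\end{equation}

\begin{lemma}\label{l-G}
The map $\sigma_i$ transforms $\lambda B+A$ into $G(\lambda B+A)G'$. Here $G$ and $G'$ differ from the identity only in the diagonal block with indices $i,i+1$, where they are
$$
U(s),\ U(-s)\quad\text{(KdV)},\qquad U(-s),\ U(s)\quad\text{(NLS)},\qquad
\mat1s0g,\ \mat{g^{-1}}{1-g^{-1}}01\quad\text{(DNLS)}.
$$
In the NLS and DNLS cases, $\xi$ goes to $G\xi$ and $\eta$ to $\eta G'$.
\end{lemma}
\begin{proof}
The last statement repeats \eqref{Y-nls} and \eqref{Y-dnls}.

Consider the entries to the left of the block and below it. In all cases the block of $G$ fixes the column $(1,0)^{\mathsf T}$, and the block of $G'$ fixes the row $(0,1)$. Together with the rule for $\xi$ and $\eta$, this settles these entries for NLS and DNLS. For KdV we also need $U(s)(p_{i-1},1)^{\mathsf T}=(p_{i-1}+s,1)^{\mathsf T}$ and $(1,p_{i+1})U(-s)=(1,p_{i+1}-s)$, which agree with \eqref{Y-kdv}.

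Inside the block, the claim for KdV is \eqref{block}. For NLS it is the second equality in \eqref{block}, conjugated by $\diag(1,-1)$. For DNLS, the block $\smat10{-1}1$ of $B$ is preserved by direct multiplication, and \eqref{ab-dnls} gives
$$
\mat1s0g\mat b0{-m}a\mat{g^{-1}}{1-g^{-1}}01=\mat{\tilde a}{sa-\tilde as}{-gmg^{-1}}{\tilde b}=\mat{\tilde a}0{-v_1u_2}{\tilde b}.
$$
This is the block of the new matrix $A$.
\end{proof}

\begin{theorem}\label{t-yb}
Over any ring $\R$, and for pairwise separated parameters, \eqref{Y-kdv}, \eqref{Y-nls} and \eqref{Y-dnls} are reversible Yang--Baxter maps.
\end{theorem}
\begin{proof}
Apply both sides of \eqref{braid} to a chain with $N=3$. By Lemma \ref{l-G}, they produce matrices $\tilde A=\tilde GA\tilde G'$ and $\hat A=\hat GA\hat G'$. The four outer factors are invertible and upper triangular, and $\tilde GB\tilde G'=\hat GB\hat G'=B$. Hence the upper triangular matrix $H=\hat G\tilde G^{-1}$ satisfies
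\begin{equation}\label{inter}
H\,(\tilde AB^{-1})=(\hat AB^{-1})\,H .
\end{equation}
The matrices in brackets are lower triangular. Their diagonal entries are the final parameters $\tilde a_i$ and $\hat a_i$, both conjugate to $a_{4-i}$.

The $(1,3)$ entry of \eqref{inter} reads $H_{13}\tilde a_3=\hat a_1H_{13}$, so $H_{13}=0$ by separation. The entries $(1,2)$ and $(2,3)$ then read $H_{12}\tilde a_2=\hat a_1H_{12}$ and $H_{23}\tilde a_3=\hat a_2H_{23}$. Thus $H$ is diagonal. For KdV and NLS it is also unitriangular. For DNLS it fixes the row $(1,1,1)$, because every $G$ in Lemma \ref{l-G} does. In all cases $H=1$, and therefore $\tilde G=\hat G$, $\tilde G'=\hat G'$ and $\tilde A=\hat A$.

It follows that the final parameters agree. For NLS and DNLS, the other final variables are $\tilde G\xi=\hat G\xi$ and $\eta\tilde G'=\eta\hat G'$. For KdV, superdiagonal entries add up when unitriangular matrices are multiplied. So $\xi_i$ and $\eta_{i+1}$, $i=1,2$, are shifted in total by $\tilde G_{i,i+1}=\hat G_{i,i+1}$, while $\xi_3$ and $\eta_1$ do not move. This proves \eqref{braid}.

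For reversibility, we solve the Sylvester equation for the second application of $\sigma_i$. For KdV and NLS it is $\tilde b\theta'-\theta'\tilde a=p$. Its solution is $\theta'=-\theta$, which restores the original point. For DNLS it is $\tilde b\theta'-\theta'\tilde a=\tilde b-v_1u_2$. Its solution is $\theta'=1-\theta$, because
$$
\tilde b\theta-(\theta-1)\tilde a=g\big(\theta b-a(\theta-1)\big)g^{-1}=gmg^{-1}=v_1u_2 .
$$
Then $1-\theta'^{-1}=g^{-1}$, and again the original point is restored.
\end{proof}

\section{Complete integrability of the maps and their transfer maps}\label{s-int}
In this section $\R$ is a central simple algebra of dimension $n^2$ over a field of characteristic zero, and $\tr$, $\det$ are the reduced trace and norm. Fix $N\ge2$ and conjugacy classes $\mathcal O_1,\dots,\mathcal O_N$ of semisimple elements with pairwise coprime minimal polynomials. If $\R$ is a division ring, this only means that the classes are distinct. A class may be a single central element, as in \cite{KN}. By Lemma \ref{l-sep} and reversibility, the transfer maps are birational maps of
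$$
\M=\prod_{i=1}^N(\R^2\times\mathcal O_i).
$$
The maps, brackets and integrals below are defined over the ground field, and our claims are identities or statements about generic ranks. We may therefore descend to a finitely generated field and extend scalars to $\CC$. In the proofs, $\R={\rm Mat}_n(\CC)$.

\subsection{Poisson structure and first integrals}
For $\alpha,\beta\in\R$, define
\begin{equation}\label{PB}
\{\tr\alpha a_i,\tr\beta a_i\}=\tr a_i[\alpha,\beta],\qquad
\{\tr\alpha\xi_i,\tr\beta\eta_j\}=c_{ij}\tr\alpha\beta ,
\end{equation}
and let the other brackets of coordinates vanish. Here $c_{ij}=\delta_{ij}$ for KdV and NLS, and $c_{ij}=\delta_{ij}-\delta_{i,j+1}$ for DNLS, with indices modulo $N$.

For KdV and NLS the bracket is nondegenerate on $\M$, and we put $w_i=\xi_i$. For DNLS its symplectic leaves are the level sets of $I_1=\sum\xi_i$ and $I_2=\sum\eta_i$. There we put $w_i=\xi_1+\dots+\xi_i$, so that the pairs $(w_i,\eta_i)$, $i<N$, are canonical and $w_N=I_1$. In all cases the rank $2r$ is constant, and the symplectic form on a leaf is
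\begin{equation}\label{omega}
\omega=\sum_i\tr dw_i\wedge d\eta_i+\sum_i\Omega_{a_i},
\end{equation}
where $\Omega_a([\gamma,a],[\gamma',a])=\tr a[\gamma,\gamma']$ is the Kirillov form.

\begin{proposition}\label{p-poisson}
The transfer maps preserve the bracket \eqref{PB}.
\end{proposition}
\begin{proof}
The shift $\pi$ is clearly a Poisson map, and in the DNLS case $\sigma_i$ preserves $I_1$ and $I_2$. It remains to show that $\sigma_i$ preserves $\omega$. Locally $a_j=h_ja_j^\circ h_j^{-1}$ with $a_j^\circ$ constant, and $\omega=-d(\vartheta_1+\vartheta_2)$, where
$$
\vartheta_1=\sum_j\tr\eta_j\,dw_j,\qquad \vartheta_2=\sum_j\tr a_j\,dh_j\,h_j^{-1}.
$$
Replacing $h_j$ by $kh_j$ adds $\tr a_jk^{-1}dk$ to $\vartheta_2$. So the conjugations \eqref{conj} add $\tr(a\theta-\theta b)\,ds=\tr p\,ds$.

For KdV, the increment of $\vartheta_1$ is $\tr(y_2\,ds+s\,dx_1)=d\tr sx_1-\tr p\,ds$. For NLS, it is $-\tr m\,ds=d\tr s-\tr p\,ds$. In both cases the total increment is exact.

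For DNLS, the element $a-ps=m+pg$ is conjugated further by $g$. Since $dg=-ds$, the whole increment of $\vartheta_2$ is $\tr mg^{-1}dg$. The affected part of $\vartheta_1$ is $\tr\big((\eta_i+\eta_{i+1})dw_{i+1}-\eta_i\,d\xi_{i+1}\big)$. Its first term is invariant, and the second changes by $-\tr mg^{-1}dg$. The total increment is zero.
\end{proof}

Let $L_i=L(\xi_i,\eta_i,a_i)$ and $T(\lambda)=L_1\cdots L_N$. Let $\mathcal F$ consist of the coefficients of $\det(\mu-T(\lambda))$, which we call the spectral integrals, and of the following functions.
\begin{itemize}
\item KdV: the sums $Q_{e,j}=\sum_i\tr(eq_i)\tr(eq_{i+j})$, where $q_i=\xi_i-\eta_{i+1}$. The indices are taken modulo $N$, and $e$ runs through a basis of $\R$ which is orthogonal for the form $\tr\alpha\beta$.
\item NLS: the coefficients of $\det(\lambda+J_k+\mu a_0)$, $k=1,2$. Here $J_1=\sum(a_i+\xi_i\eta_i)$, $J_2=\sum\eta_i\xi_i$, and $a_0\in\R$ is a fixed element with $n$ distinct eigenvalues.
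\item DNLS: the components of $I_1$ and $I_2$.
\end{itemize}

\begin{proposition}\label{p-inv}
The functions in $\mathcal F$ are first integrals of all transfer maps, and they are in involution.
\end{proposition}
\begin{proof}
The maps $\sigma_i$ preserve $T$, and $\pi$ preserves its spectrum. In the respective cases, the $\sigma_i$ also preserve each $q_j$, the sums $J_1,J_2$, and the sums $I_1,I_2$. The additional functions in $\mathcal F$ are cyclically symmetric. This proves invariance.

\emph{NLS.} Write $L_i=\lambda E+F$, drop the index $i$, and split $\alpha,\beta$ into $n\times n$ blocks. By \eqref{PB},
$$
\{\tr\alpha F,\tr\beta F\}=\tr\big(a\alpha_{11}\beta_{11}+(\eta\alpha_{11}+\alpha_{21})(\beta_{11}\xi+\beta_{12})\big)-(\alpha\leftrightarrow\beta),
$$
which is \eqref{Skl1}. By (S), the spectral integrals commute. The matrices $J_1$ and $-J_2$ are the moment maps of the actions
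$$
(\xi_i,\eta_i,a_i)\mapsto(h\xi_i,\eta_ih^{-1},ha_ih^{-1}),\qquad(\xi_i,\eta_i,a_i)\mapsto(\xi_ih^{-1},h\eta_i,a_i).
$$
These conjugate $T$ by $\diag(h,1)$ and $\diag(1,h)$, and each fixes the moment map of the other. So the entries of $J_1$ commute with those of $J_2$, and both commute with the spectral integrals. The rest is (MF).

\emph{KdV.} The matrix \eqref{L-kdv} is \eqref{L-nls} multiplied by $\diag(1,-1)$ on the left and by $\smat0110$ on the right. So the spectral integrals commute by (S). By the factorisation in \eqref{L-kdv}, they depend only on the $p_i$ and $a_i$, whose entries commute with those of all the $q_j$.

The functions $Q_{e,j}$ with different $e$ commute by orthogonality. For fixed $e$, put $\hat q_k=\sum_j\epsilon^{jk}\tr(eq_j)$, where $\epsilon$ is a primitive $N$th root of unity. The $Q_{e,j}$ have the same linear span as the products $\hat q_k\hat q_{-k}$. The brackets of the $\hat q_k$ are constant and cyclically invariant, so $\{\hat q_k,\hat q_l\}=0$ unless $k+l\equiv0$. Hence these products commute.

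\emph{DNLS.} The components of $I_1,I_2$ are Casimir functions. For this computation only, let $(w_i,\eta_i)$, $1\le i\le N$, be independent canonical pairs and let $I_1$ be constant. Putting $w_0=w_N-I_1$ and $\xi_i=w_i-w_{i-1}$ reproduces \eqref{PB}. Now
$$
L_i=U(-w_{i-1})(\lambda+F_i)U(w_i),\qquad F_i=U(w_i)\mat{a_i}0{\eta_i}0U(-w_i),
$$
so $T$ is conjugate to $(\lambda+F_1)\cdots(\lambda+F_N)U(I_1)$. By (S), it suffices to verify \eqref{Skl1} with $E=1$ for $F=F_i$. A translation of $w_i$ conjugates $F$ by a constant matrix, so we may do this at $w_i=0$. There,
$$
\{\tr\alpha F,\tr\beta F\}=\tr\big(a\alpha_{11}\beta_{11}+(\eta\alpha_{11}-\alpha_{21}a-\alpha_{22}\eta)\beta_{12}\big)-(\alpha\leftrightarrow\beta),
$$
and this equals $\tr F[\alpha,\beta]$.
\end{proof}

\subsection{The Kirillov form of an isospectral family}
To see that $\mathcal F$ is large enough, we shall show that $\omega$ vanishes on its generic level sets. We express $\omega$ through residues, in the spirit of Krichever and Phong \cite{KrP}. The use of a triangular form in Lemma \ref{l-reg} is modelled on \cite{Gi}.

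Let $\KK\supset\CC$ be an algebraically closed field with two derivations $\delta,\delta'$ over $\CC$. They act coefficientwise on $\KK(\mu)$ and $\KK((t))$, and two-forms are evaluated on the pair $(\delta,\delta')$. For instance, $\tr d\xi\wedge d\eta=\tr(\delta\xi\,\delta'\eta-\delta'\xi\,\delta\eta)$.

Call a matrix $X$ over $\KK$, $\KK(\mu)$ or $\KK((t))$ \emph{isospectral} if its characteristic polynomial has coefficients in $\CC$, $\CC(\mu)$ or $\CC((t))$, respectively. If $X$ is also diagonalisable over the algebraic closure, the linear equations $\delta X=[\Gamma,X]$ and $\delta'X=[\Gamma',X]$ are solvable. We then put
$$
\Omega_X=\tr X[\Gamma,\Gamma']=\tr\Gamma\,\delta'X=-\tr\Gamma'\,\delta X .
$$
The last two expressions show that $\Omega_X$ does not depend on the choice of $\Gamma$ and $\Gamma'$. It is unchanged under conjugation by a matrix killed by $\delta,\delta'$, and $\Omega_{cX}=c\,\Omega_X$ for a scalar $c$ killed by them. We call elements of $\KK[[t]]$ \emph{regular}, and write $\equiv$ for equality up to regular terms.

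\begin{lemma}\label{l-reg}
Let $X$ be regular and isospectral, with distinct eigenvalues. Then $\Omega_X$ is regular. If $X(0)$ is diagonalisable, then $\Omega_X|_{t=0}=\Omega_{X(0)}$.
\end{lemma}
\begin{proof}
After adjoining a root of $t$, we may assume that the eigenvalues lie in $\CC[[t]]$. Since $\KK[[t]]$ is a principal ideal domain, $X=hDh^{-1}$ with $h$ invertible over $\KK[[t]]$ and $D$ upper triangular. The matrix $\delta D$ is strictly upper triangular and the diagonal entries of $D$ are distinct. Hence $\delta D=[\nu,D]$ for a strictly upper triangular $\nu$ over $\KK((t))$.

With $\gamma=h^{-1}\delta h$, we can take $\Gamma=h(\gamma+\nu)h^{-1}$, and similarly for $\delta'$. Since $\tr D[\nu,\nu']=0$,
\begin{equation}\label{tri}
\Omega_X=\tr\big(D[\gamma,\gamma']+\gamma\,\delta'D-\gamma'\,\delta D\big),
\end{equation}
which is regular.

If $D(0)$ is diagonalisable, an upper triangular matrix over $\KK$ diagonalises it, and we absorb that matrix in $h$. Then $\delta D(0)=\delta'D(0)=0$, and \eqref{tri} at $t=0$ is $\Omega_{X(0)}$.
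\end{proof}

\begin{lemma}\label{l-pole}
Let $X\equiv t^{-k}\hat\xi\hat\eta$ be isospectral with distinct eigenvalues, where $\hat\xi$ and $\hat\eta$ are regular matrices with $n$ columns and $n$ rows, respectively. Suppose that $J=\hat\eta(0)\hat\xi(0)$ has $n$ distinct nonzero eigenvalues. Suppose also that $k=1$, or that $k=2$ and $J$ has complex entries. Then
$$
\Omega_X\equiv t^{-k}\tr d\hat\xi\wedge d\hat\eta+t^{-1}\Omega_J .
$$
\end{lemma}
\begin{proof}
The nonzero eigenvalues of $t^kX$ at $t=0$ are those of $J$. By Hensel's lemma, $X=h\diag(\Lambda,D)h^{-1}$, where $h$ is invertible over $\KK[[t]]$ and $\Lambda$ is a diagonal $n\times n$ matrix. The diagonal entries of $\Lambda$ lie in $\CC((t))$ and have poles of order exactly $k$.

Let $\Psi$ be the first $n$ columns of $h$, and $\Phi$ the first $n$ rows of $h^{-1}$. From $X\Psi=\Psi\Lambda$ we get $\Psi=\hat\xi\rho+O(t^k)$, where $\rho=t^{-k}\hat\eta\Psi\Lambda^{-1}$ is regular. Multiplying by $h^{-1}$ shows that $\rho$ is invertible over $\KK[[t]]$ and that $h^{-1}\hat\xi=\binom{\rho^{-1}}{0}+O(t^k)$. Therefore $D$ is regular, and
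\begin{equation}\label{LP}
\Lambda\Phi=\Phi X\equiv t^{-k}\rho^{-1}\hat\eta,\qquad \Lambda\equiv t^{-k}\rho^{-1}\hat\eta\hat\xi\rho .
\end{equation}

Make $D$ triangular as in Lemma \ref{l-reg}, which does not change $\Psi$ or $\Phi$, and apply \eqref{tri} to $\diag(\Lambda,D)$. The upper left block of $\gamma\gamma'$ is $-\delta\Phi\,\delta'\Psi$. Hence
$$
\Omega_X\equiv\tr\diag(\Lambda,0)[\gamma,\gamma']=\tr d\Psi\wedge d(\Lambda\Phi)\equiv t^{-k}\tr d(\hat\xi\rho)\wedge d(\rho^{-1}\hat\eta).
$$
The last form is $-t^{-k}d\tr\big(\hat\eta\,d\hat\xi+\rho^{-1}\hat\eta\hat\xi\rho\cdot\rho^{-1}d\rho\big)$. By \eqref{LP}, with $\beta=\rho^{-1}\delta\rho$ and $\beta'=\rho^{-1}\delta'\rho$,
$$
\Omega_X\equiv t^{-k}\tr d\hat\xi\wedge d\hat\eta+\tr\Lambda[\beta,\beta'].
$$

By \eqref{LP} again, $\rho(0)^{-1}J\rho(0)$ is the leading coefficient of $\Lambda$. For $k=1$, this gives $\tr\Lambda[\beta,\beta']\equiv t^{-1}\Omega_J$. For $k=2$ we have $\Omega_J=0$, and $\rho(0)$ is a complex matrix times a diagonal one. So $\beta(0)$ and $\beta'(0)$ are diagonal, and $\tr\Lambda[\beta,\beta']=\tr\Lambda[\beta-\beta(0),\beta'-\beta'(0)]$ is regular.
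\end{proof}

\begin{lemma}\label{l-inf}
Let $X=X_0+tX_1+\cdots$ be isospectral, with $X_0$ complex and diagonalisable. Let $\bar X_1$ be the block diagonal part of $X_1$ with respect to the eigenspaces of $X_0$, and suppose that each of its blocks has distinct eigenvalues. Then $X$ has distinct eigenvalues, $\bar X_1$ is isospectral, and
$$
\Omega_X=t\,\Omega_{\bar X_1}+O(t^2).
$$
If $\bar X_1$ is complex, then $\Omega_X=t^2\tr\Gamma_1\delta'X_1+O(t^3)$ for any $\Gamma_1$ with $\delta X_1=[\Gamma_1,X_0]$.
\end{lemma}
\begin{proof}
Conjugation by a matrix $1+O(t)$ makes $X$ block diagonal and equal to $X_0+t\bar X_1+O(t^2)$. Each block is a scalar plus $t$ times a matrix whose eigenvalues at $t=0$ are distinct. Hence $X=hDh^{-1}$, where $h$ is invertible over $\KK[[t]]$ and $D=D_0+tD_1+\cdots$ is diagonal with distinct entries in $\CC[[t]]$. Moreover, $h(0)$ conjugates $D_0$ to $X_0$ and $D_1$ to $\bar X_1$.

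Take $\Gamma=\delta h\,h^{-1}=\Gamma_0+t\Gamma_1+\cdots$. Then $[\Gamma_0,X_0]=0$ and $[\Gamma_0,\bar X_1]=\delta\bar X_1$. So $\tr\Gamma\,\delta'X=t\tr\Gamma_0\,\delta'\bar X_1+O(t^2)$, which is the first formula.

If $\bar X_1$ is complex, we rescale the columns of $h$ to make $h(0)$ complex. Then $\Gamma_0=0$ and $\delta X_1=[\Gamma_1,X_0]$, and the second formula holds for this $\Gamma_1$. It holds for any other choice because $\tr\Gamma_1\delta'X_1=-\tr\Gamma_1'\delta X_1$.
\end{proof}

\subsection{Completeness of the first integrals}
We apply the lemmas to a periodic version of the pencil \eqref{AB}. For commuting variables, dual $N\times N$ Lax matrices of this kind are familiar from \cite{AHH,VS,KSS}.

\begin{theorem}\label{t-int}
For every $n\ge1$, $N\ge2$ and all classes $\mathcal O_i$ as above, the transfer maps of \eqref{Y-kdv}, \eqref{Y-nls} and \eqref{Y-dnls} are completely integrable on $\M$, with the bracket \eqref{PB} and first integrals chosen from $\mathcal F$. In particular, the three maps themselves are completely integrable, also for distinct central parameters.
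\end{theorem}
\begin{proof}
Take a generic point of $\M$, and let $Z$ be an irreducible component through this point of the common level set of $\mathcal F$. It lies in a symplectic leaf. We shall prove that $\omega$ vanishes on $Z$. Then $\dim Z\le r$, so $\mathcal F$ contains $\dim\M-r$ independent functions, which can be chosen to include the Casimir functions. By Propositions \ref{p-poisson} and \ref{p-inv}, this is what Definition \ref{d-int} requires.

Let $\KK$ be the algebraic closure of $\CC(Z)$, and let $\delta,\delta'$ be any two derivations of $\KK$ over $\CC$. We regard $\xi_i,\eta_i,a_i$ as matrices over $\KK$. They satisfy every open condition which holds at the chosen point. We must show that $\omega(\delta,\delta')=0$.

\smallskip
\emph{Step 1: the dual matrix.} Put
$$
S_\mu=S+\mu E_{1N},\qquad z=\frac{\mu}{\mu-1},\qquad A_\mu=\diag(a_i)-(\xi\eta)_-+z\,\xi\eta ,
$$
and define the $Nn\times Nn$ matrix
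$$
X(\mu)=\begin{cases}
\diag(a_i)+S_\mu\diag(p_i)+S_\mu^2&\text{(KdV)},\\
A_\mu-S_\mu&\text{(NLS)},\\
A_\mu(1-S_\mu)^{-1}&\text{(DNLS)}.
\end{cases}
$$
We claim that $X$ is isospectral. Let $-\lambda$ be a nonzero eigenvalue of $X$ in the algebraic closure of $\KK(\mu)$, and put $\kappa=-1,\,1,\,\lambda$ in the three cases. Choose a nonzero vector $\chi=(\chi_1,\dots,\chi_N)$ killed by $\lambda+X$, or by $\lambda(1-S_\mu)+A_\mu$ in the DNLS case. Extend it by $\chi_{i-N}=\mu\chi_i$.

For KdV, the equations for $\chi$ are $(\lambda+a_i)\chi_i+p_{i-1}\chi_{i-1}+\chi_{i-2}=0$, and we put $\psi_i=U(-\eta_i)\binom{\chi_{i-1}}{\chi_i}$. For NLS and DNLS, they are
$$
(\lambda+a_i)\chi_i-\xi_i\tau_{i-1}=\kappa\chi_{i-1},\qquad\text{where}\quad\tau_i=\sum_{1\le j\le i}\eta_j\chi_j-z\,\eta\chi .
$$
Here $\tau_0=\mu\tau_N$, and we put $\psi_i=\binom{\kappa\chi_i}{-\tau_i}$.

In each case the equations say that $L_i\psi_i=\kappa\psi_{i-1}$, and $\psi_0=\mu\psi_N$. Since $\chi\neq0$, we have $\psi_N\ne0$. Therefore $\det(\kappa^N\mu-T(\lambda))=0$. This is a nonzero polynomial relation between $\lambda$ and $\mu$, and its coefficients are constant on $Z$. So all eigenvalues of $X$ are algebraic over $\CC(\mu)$. The claim follows, since $\CC(\mu)$ is algebraically closed in $\KK(\mu)$.

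\smallskip
\emph{Step 2: the point $\mu=\infty$.} Put $\mu=t^{-N}$ and conjugate by $\diag(t^{-1},\dots,t^{-N})$. Then $S_\mu$ becomes $t^{-1}C$, where $C=S+E_{1N}$ is the cyclic permutation matrix. The matrix $A_\mu$ becomes $f+O(t)$, where $f=\diag(f_i)$ and $f_i=a_i+\xi_i\eta_i$. We now show in each case that $X$ has distinct eigenvalues, and we compute $\Omega_X(\infty)$.

For DNLS, $X$ becomes $-t(fC^{-1}+O(t))$. The eigenvalues of $fC^{-1}$ are the $N$th roots of those of $f_1\cdots f_N$, so they are generically distinct. Lemma \ref{l-reg}, applied to $t^{-1}X$, gives $\Omega_X(\infty)=0$.

For NLS, $tX$ becomes $-C+tf+O(t^2)$. The block diagonal part of $f$ is its average under conjugation by powers of $C$, namely $\diag(J_1/N,\dots,J_1/N)$. Generically $J_1$ has distinct eigenvalues, and Lemma \ref{l-inf} gives $\Omega_X(\infty)=\Omega_{J_1}$.

For KdV, $t^2X$ becomes $C^2+tC\diag(p_i)+O(t^2)$. Here $\bar X_1=C\diag(\bar p_i)$, where $\bar p_i$ is the average of $p_j$ over $j\in i+2\mathbb Z$ modulo $N$. The blocks of $\bar X_1$ generically have distinct eigenvalues. Indeed, for odd $N$ each block is $\bar p_1$ times a root of unity. For even $N$, the eigenvalues of a block are the square roots of those of $\bar p_1\bar p_2$, times a root of unity.

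The average $\bar p_i$ equals the analogous average $\bar q_{i+1}$. It is constant on $Z$, because $\hat q_0^{\,2}$ is constant and, for even $N$, so is $\hat q_{N/2}^{\,2}$. Hence $\bar X_1$ is complex, and there are $N$-periodic sequences of matrices $r_i,r_i'$ with
$$
\delta p_i=r_{i+1}-r_{i-1},\qquad\delta'p_i=r'_{i+1}-r'_{i-1}.
$$
The matrix $\Gamma_1=\diag(r_i)C^{-1}$ satisfies $[\Gamma_1,C^2]=C\diag(\delta p_i)$. So Lemma \ref{l-inf} gives $\Omega_X(\infty)=\sum_i\tr r_i\,\delta'p_i$.

\smallskip
\emph{Step 3: the residue theorem.} The rational function $\Omega_X\in\KK(\mu)$ has no finite pole, except at $\mu=1$ in the NLS and DNLS cases. At points of $\CC$, this is Lemma \ref{l-reg}. At points of $\KK\setminus\CC$, the discriminant of $X$ does not vanish, so $\Gamma\mapsto[\Gamma,X]$ has its generic rank there. By Cramer's rule, $\Gamma$ can then be chosen without a pole.

The matrix $X(0)$ is block lower triangular, and its diagonal blocks $a_i$ are diagonalisable with disjoint spectra. It is therefore conjugate to $\diag(a_i)$ by a block lower unitriangular matrix. Thus it is diagonalisable, and $\Gamma,\Gamma'$ for it can be chosen block lower triangular. Lemma \ref{l-reg} gives $\Omega_X(0)=\sum_i\Omega_{a_i}$. The residues of $\Omega_X\,d\mu/\mu$ add up to zero, so
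\begin{equation}\label{res}
\sum_i\Omega_{a_i}+\Res_{\mu=1}\Omega_X\frac{d\mu}{\mu}=\Omega_X(\infty).
\end{equation}
Near $\mu=1$ we use the coordinate $t=1/z$, for which $d\mu/\mu=dt/(1-t)$.

\smallskip
\emph{Step 4: the DNLS case.} Let $\mathbf 1$ be the column of $N$ identity blocks. Then $(1-S_\mu)^{-1}=(1-S)^{-1}-t^{-1}\mathbf 1\mathbf 1^{\mathsf T}$, $A_\mu=A_0+t^{-1}\xi\eta$ and $\eta\mathbf 1=I_2$. Hence $X\equiv t^{-2}\hat\xi\hat\eta$, with
$$
\hat\xi=\xi+tA_0\mathbf 1I_2^{-1},\qquad\hat\eta=-I_2\mathbf 1^{\mathsf T}+t\,\eta(1-S)^{-1}.
$$
Here $J=-I_2I_1$ is complex, and generically its eigenvalues are distinct and nonzero. Also $\hat\eta(0)$ is complex, and $(1-S)^{-1}\xi$ is the column $(w_i)$. Lemma \ref{l-pole} gives $\Omega_X\equiv t^{-1}\sum_i\tr dw_i\wedge d\eta_i$. By \eqref{omega}, equation \eqref{res} reads $\omega=0$.

\smallskip
\emph{Step 5: the NLS case.} Here $X\equiv t^{-1}\xi\eta$, and $J=J_2$ generically has distinct nonzero eigenvalues. By Lemma \ref{l-pole}, equation \eqref{res} reads
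$$
\omega=\Omega_{J_1}-\Omega_{J_2}.
$$
By the definition of $\mathcal F$, the matrix $J_k+\mu a_0$ is isospectral. Apply Lemma \ref{l-inf} to $a_0+\mu^{-1}J_k$. The blocks have size one, so $\bar X_1$ is complex. Thus $J_k+\mu a_0$ has distinct eigenvalues, and $\Omega_{J_k+\mu a_0}$ vanishes at infinity. As in Step 3, this function has no finite poles, so it is zero. Lemma \ref{l-reg} at $\mu=0$ gives $\Omega_{J_k}=0$ for $k=1,2$. Hence $\omega=0$.

\smallskip
\emph{Step 6: the KdV case.} Equation \eqref{res} reads $\sum_i\Omega_{a_i}=\sum_i\tr r_i\,\delta'p_i$. Put $l_i=\delta\eta_i-r_{i-1}$. Then
$$
\delta\xi_i=r_i+l_{i-1},\qquad\delta\eta_i=r_{i-1}+l_i,\qquad\delta q_i=l_{i-1}-l_{i+1},
$$
and similarly for $\delta'$. On substitution, the terms which mix $r$ and $l$ cancel, and
$$
\sum_i\tr d\xi_i\wedge d\eta_i=-\sum_i\tr r_i\,\delta'p_i-\sum_i\tr l_i\,\delta'q_i .
$$
Therefore $\omega=-\sum_i\tr l_i\,\delta'q_i$.

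Expand this in the orthogonal basis and in Fourier modes, defining $\hat l_k$ in the same way as $\hat q_k$. The contribution of a basis element $e$ is a constant multiple of $\sum_k\hat l_k\,\delta'\hat q_{-k}$, and $\delta\hat q_k=(\epsilon^k-\epsilon^{-k})\hat l_k$. The terms with $\epsilon^k=\epsilon^{-k}$ vanish, since the corresponding $\hat q_{-k}$ is constant. The other terms combine in pairs $\{k,-k\}$ into
$$
(\epsilon^k-\epsilon^{-k})^{-1}\,d\hat q_k\wedge d\hat q_{-k}.
$$
Each of these is zero, because $\hat q_k\hat q_{-k}$ is constant on $Z$. Hence $\omega=0$ in this case too.
\end{proof}

\section{Conclusions}\label{s-con}
We showed that the parameters of the noncommutative KdV, NLS and DNLS maps need not be central. It is enough that they are separated, and on a division ring this is also necessary in the sense of Remark \ref{r-sharp}. The six-dimensional maps \eqref{Y-kdv}, \eqref{Y-nls} and \eqref{Y-dnls} are reversible Yang--Baxter maps over any ring, and they contain the maps of \cite{KN} as restrictions. Over central simple algebras of characteristic zero, these maps and all their transfer maps are completely integrable for semisimple parameters with disjoint spectra.

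Some questions are not settled here:
\begin{itemize}
\item Definition \ref{d-int} does not apply to a division ring of infinite dimension over its centre. The proof of Proposition \ref{p-poisson} uses little more than the cyclicity of the trace, which suggests looking for a formulation in terms of noncommutative symplectic forms.
\item Theorem \ref{t-int} does not cover positive characteristic, or matrix parameters with nontrivial Jordan blocks. For the latter, the second part of Lemma \ref{l-reg} would have to be extended.
\item It would be interesting to know whether the noncommutative Boussinesq and tetrahedron maps of \cite{KKu} also admit noncentral parameters.
\end{itemize}

\end{document}
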